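\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{nosep}
\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{corollaryintro}[theoremintro]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\Pc}{\mathcal P}
\newcommand{\D}{\mathcal D}
\newcommand{\HT}{\mathcal{HT}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Sym}{\mathrm{Sym}}
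\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Fit}{\mathrm{Fit}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\title{On the space of subgroups of groups splitting over polycyclic subgroups: High transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaboriau, Le Ma\^itre and Stalder determined the phenotypes in which a generic action of a Baumslag-Solitar group is highly transitive. We solve this problem for all finitely generated groups with a minimal action of general type on a tree with virtually polycyclic edge stabilizers, in particular for generalized Baumslag-Solitar groups of every rank. The phenotype becomes the germ of a subgroup at the identity. High transitivity is generic when the germ is closed and conjugation invariant, and the other germs carry no infinite primitive action. For abelian edge stabilizers, we also compute the closure of a generic action in the symmetric group, for every germ.
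\end{abstract}

{\small\noindent\textbf{MSC-classification:} 20B22; 20E06; 20E08; 20E28; 37B.}

\tableofcontents

\section{Introduction}

An action on a countably infinite set $X$ is \textbf{highly transitive} if it can send any finite tuple of distinct points to any other of the same length, that is, if its image is dense in $\Sym(X)$. Dixon showed that this is the typical behavior for free groups \cite{Dix}. Faithful highly transitive actions are now known for countable acylindrically hyperbolic groups with trivial finite radical \cite{HO}, and for countable groups with a minimal action of general type on a tree which is topologically free on the boundary \cite{FLMMS}.

Pointed transitive actions of a countable group $\Gamma$ are parametrized by its compact space of subgroups $\Sub(\Gamma)\subseteq\{0,1\}^\Gamma$. The subgroups $\Lambda$ for which $\Gamma\curvearrowright\Gamma/\Lambda$ is highly transitive form a $G_\delta$ set $\HT(\Gamma)$ \cite[Section~2.2]{GLMS}, and one would like to know where this set is dense.

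The answer is known for $\BS(m,n)=\langle b,t\mid tb^mt\inv=b^n\rangle$ with $|m|,|n|\geq2$. The perfect kernel of its space of subgroups is partitioned by an arithmetic invariant $q\in\Z_{\geq1}\cup\{\infty\}$, the phenotype \cite{CGLMS}. Gaboriau, Le Ma\^itre and Stalder proved that high transitivity is generic in phenotype $q$ if $q=1$, or if $q=\infty$ and $|m|\neq|n|$, and that the other phenotypes contain no infinite primitive action \cite[Theorem~A]{GLMS}. Bontemps extended the partition to generalized Baumslag-Solitar (GBS) groups, first in rank one \cite{Bon1} and then in every rank \cite{Bon2}, and studied the conjugation action on its pieces.

We work under the following assumption.
\begin{enumerate}[label=(P)]
\item \emph{The group $\Gamma$ is finitely generated and acts without inversion on a tree $\T$. The action is minimal and of general type, and the pointwise stabilizer of some segment is virtually polycyclic.}
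\end{enumerate}
This covers the non-amenable GBS groups of rank $d$, which act cocompactly on trees with all stabilizers isomorphic to $\Z^d$. It also covers all non-degenerate finitely generated amalgams and non-ascending HNN extensions over virtually polycyclic subgroups, whatever the vertex groups are.

Give $\Gamma$ the topology of pointwise convergence on $\T$. Two subgroups have the same \textbf{germ} if they have the same intersection with some open subgroup. The group $\Gamma$ acts on germs by conjugation. A germ is \textbf{invariant} if it is fixed by this action, and \textbf{closed} if the subgroups representing it are closed in $\Gamma$.

Call a subgroup \textbf{thin} if it preserves a proper subtree of $\T$. Let $\K$ be the set of subgroups all of whose finitely generated subgroups are thin. When $\T$ is locally finite, $\K$ is the set of $\Lambda$ such that $\Lambda\backslash\T$ is infinite; for $\BS(m,n)$ this is the perfect kernel \cite{CGLMS}. Sorting by germs gives a countable partition $\K=\bigsqcup_\ph\K_\ph$ into nonempty Polish spaces. For $\BS(m,n)$ it is the partition by phenotypes (Section~\ref{sec:gbs}).

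\begin{theoremintro}\label{thm:main}
Assume \textup{(P)}. For every germ $\ph$, the following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\HT(\Gamma)\cap\K_\ph$ is a dense $G_\delta$ subset of $\K_\ph$;
\item some maximal subgroup of infinite index in $\Gamma$ has germ $\ph$;
\item $\ph$ is closed and invariant.
\end{enumerate}
\end{theoremintro}

The assumption on stabilizers cannot be dropped. The statement fails for finitely generated virtually free stabilizers, and for infinitely generated abelian ones (Section~\ref{sec:sharp}).

For a GBS group of rank $d$, condition (3) is a matter of linear algebra. All the stabilizers are identified with lattices in one vector space $A\cong\Q^d$, on which conjugation induces the modular representation $\Delta\colon\Gamma\to\mathrm{GL}(A)$. For a subspace $V\leq A$ and a prime $p$, put $V_p=V\otimes\Q_p$. Let $A_p^{\bd}\leq A_p$ be the subspace of vectors with bounded $\Delta(\Gamma)$-orbit.

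\begin{corollaryintro}\label{cor:gbs}
Let $\Gamma$ be a non-amenable GBS group of any rank, and let $\Gamma_v\subseteq A$ be a vertex stabilizer. The germs satisfying the conditions of Theorem~\ref{thm:main} are exactly those of the subgroups $V\cap\Gamma_v$, where $V\leq A$ is a $\Delta(\Gamma)$-invariant subspace such that
\[
V=A\cap\bigcap_{p\text{ prime}}\big(V_p+A_p^{\bd}\big).
\]
\end{corollaryintro}

In rank one, $V=A$ always qualifies, and $V=0$ qualifies exactly when $\Delta(\Gamma)\not\subseteq\{\pm1\}$. These are the two cases found in \cite{GLMS}. In higher rank there can be infinitely many such subspaces (Example~\ref{ex:gbs}).

We next describe the generic action for the remaining germs. Suppose that some segment has a finitely generated abelian stabilizer. A germ $\ph$, represented by $\Lambda$, then has a \textbf{defect group}
\[
D_\ph=(\overline\Lambda\cap U)/(\Lambda\cap U),
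\]
where $U$ is any small enough open subgroup. It is finitely generated and abelian, and it vanishes exactly when $\ph$ is closed. Conjugation defines an action $\rho$ of $\Gamma$ on $\D=\bigsqcup_{\psi\in\Gamma\ph}D_\psi$. We write $D\wr\Sym(\N)=D^\N\rtimes\Sym(\N)$, acting on $D\times\N$.

\begin{theoremintro}\label{thm:closure}
Assume \textup{(P)}, with a finitely generated abelian segment stabilizer, and let $\ph$ be a germ.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\ker\rho$ acts non-trivially on $\T$, then for generic $\Lambda\in\K_\ph$ the closure of the image of $\Gamma$ in $\Sym(\Gamma/\Lambda)$ is isomorphic, as a permutation group, to
\[
\Big(\prod_{\psi\in\Gamma\ph}D_\psi\wr\Sym(\N)\Big)\rtimes\overline{\rho(\Gamma)}\quad\text{acting on }\D\times\N .
\]
\item Otherwise, the image of $\Gamma$ in $\Sym(\Gamma/\Lambda)$ is discrete for every $\Lambda$ with germ $\ph$.
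\end{enumerate}
\end{theoremintro}

Among GBS groups, the second case can occur only for $\Z^d\rtimes F$ with $F$ a free subgroup of $\mathrm{GL}_d(\Z)$. For $\BS(m,n)$, Theorem~\ref{thm:closure} gives the following table, where $r=q/\gcd(q,m)$ and $n/m$ is viewed as a unit of $\Z/r\Z$. Only the entries equal to $\Sym(\N)$ were obtained in \cite{GLMS}.

\begin{center}
\begin{tabular}{|c||c|c|}\hline
\emph{Phenotype}&\emph{Defect group}&\emph{Generic closure}\\ \hline\hline
$q=1$&$0$&$\Sym(\N)$\\ \hline
$1<q<\infty$&$\Z/r\Z$&$(\Z/r\Z\wr\Sym(\N))\rtimes\langle n/m\rangle$\\ \hline
$q=\infty$, $|m|\neq|n|$&$0$&$\Sym(\N)$\\ \hline
$q=\infty$, $m=n$&$\Z$&$\Z\wr\Sym(\N)$\\ \hline
$q=\infty$, $m=-n$&$\Z$&$(\Z\wr\Sym(\N))\rtimes\{\pm1\}$\\ \hline
\end{tabular}
\end{center}

Both theorems rest on a homogeneity property. The \textbf{quasi-center} $N$ of $\Gamma$ is the normal subgroup of elements that centralize some open subgroup. Two tuples $(x_i)$ and $(y_i)$ in a $\Gamma$-set are \textbf{$U$-isomorphic} if
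\[
ux_j=x_i\iff uy_j=y_i\qquad\text{for all }u\in U\text{ and all }i,j.
\]
They are \textbf{locally isomorphic} if this holds for some open subgroup $U$. Tuples in the same $N$-orbit are locally isomorphic, and generically the converse holds. Let $\Pc_\ph=\bigsqcup_{\psi\in\Gamma\ph}\K_\psi$.

\begin{theoremintro}\label{thm:homog}
Assume \textup{(P)} and that $N$ acts non-trivially on $\T$. Let $\ph$ be a germ.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For $\Lambda$ in a dense $G_\delta$ subset of $\K_\ph$, any two locally isomorphic finite tuples of $\Gamma/\Lambda$ lie in the same $N$-orbit.
\item The conjugation action of $\Gamma$ on $\Pc_\ph$ is topologically transitive. It is highly topologically transitive if $\ph$ is invariant. Otherwise the diagonal action on $\Pc_\ph^2$ is not topologically transitive.
\end{enumerate}
\end{theoremintro}

The assumption on $N$ holds for all faithful actions (Lemma~\ref{lem:qz}), and for all non-amenable GBS groups except the semidirect products above. High topological transitivity was known for $\BS(m,n)$ \cite{GLMS}, for GBS groups of rank one \cite{Bon1}, and for faithful actions with a finite segment stabilizer \cite{AG}. In higher rank, Bontemps proved that her pieces are topologically transitive and left high topological transitivity open \cite{Bon2}. Item (2) settles this question for the pieces $\Pc_\ph$ under the stated assumption on $N$, and both answers occur.

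The plan of leaving a finitely generated subgroup, welding far away and applying Baire's theorem is that of \cite{FLMMS,GLMS}. Instead of pre-actions and arithmetic on their labels, we use a ping-pong argument in the style of Maskit's combination theorems \cite{Mas}. Quasi-centers and germs of subgroups are borrowed from the theory of totally disconnected groups \cite{BM,CRW}.

\section{General results on commensurated polycyclic subgroups}

This section does not involve trees. A subgroup is \textbf{commensurated} if it is commensurable with each of its conjugates. We use the following standard facts about a virtually polycyclic group $B$, for which we refer to \cite{Seg}.

Its subgroups are finitely generated, hence countable in number. A subgroup has finite index if and only if it has the same Hirsch length as $B$. If $B$ is infinite, it has a characteristic subgroup isomorphic to $\Z^s$ with $s\geq1$, and a finite index subgroup that maps onto $\Z$. The group $B$ is virtually torsion-free. If $B$ is polycyclic, its Fitting subgroup $\Fit(B)$ is nilpotent and contains its own centralizer. Finally, all subgroups of $B$ are separable, by a theorem of Mal'cev. So if $L'\leq L\leq B$ and $[L:L']<\infty$, then
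\begin{equation}\label{eq:malcev}
B_1\cap L\leq L'\quad\text{for some finite index normal subgroup }B_1\text{ of }B.
\end{equation}

\begin{lemma}\label{lem:comm}
Let $B$ be an infinite, virtually polycyclic, commensurated subgroup of a group $G$. There is a normal subgroup $M$ of $G$ such that $M\cap B$ is infinite and every element of $[M,M]$ centralizes a finite index subgroup of $B$.
\end{lemma}

\begin{proof}
We may assume that $B$ is torsion-free and polycyclic. Let $P=\Fit(B)$. If $B'\leq B$ has finite index and normal core $B''$, then $P\cap B'\leq\Fit(B')$ and $\Fit(B')\cap B''\leq\Fit(B'')\leq P$. Thus $\Fit(B')$ is commensurable with $P$, and it follows that $P$ is commensurated in $G$. The elements of $G$ that centralize a finite index subgroup of $P$ therefore form a normal subgroup $M$. Roots are unique in the torsion-free nilpotent group $P$, so every element of $M\cap B$ centralizes $P$. Hence $M\cap B$ is the center $Z(P)$, which is infinite.

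Let $a,a'\in M$, and let $P_0$ be a finite index subgroup of $P$ centralized by both. By \eqref{eq:malcev}, choose $B_0$ of finite index in $B$ with $B_0\cap P\leq P_0$. Choose $B_1$ of finite index in $B_0$ whose conjugates by $a$ and $a'$ lie in $B_0$. For $b\in B_1$, write $aba\inv=cb$ and $a'ba'^{-1}=c'b$. Then $c$ and $c'$ lie in $M\cap B_0\leq Z(P)\cap P_0$, so they commute with each other and with $a$ and $a'$. Conjugating $b$ by $aa'$ gives $c'cb$, and conjugating it by $a'a$ gives $cc'b$. These are equal, so $(a'a)\inv aa'$ centralizes $B_1$. The elements centralizing a finite index subgroup of $B$ form a group, which therefore contains $[M,M]$.
\end{proof}

\begin{proposition}\label{prop:prim}
Let $G$ be a finitely generated primitive permutation group of an infinite set $X$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $G$ has no non-trivial virtually polycyclic normal subgroup.
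\item If $B\leq G$ is virtually polycyclic and commensurated, the point stabilizers $B_x$, for $x\in X$, are pairwise commensurable.
\end{enumerate}
\end{proposition}

\begin{proof}
Non-trivial normal subgroups of $G$ are transitive, hence infinite. An abelian one acts simply transitively, so it is a minimal normal subgroup. This excludes a normal subgroup $\Z^s$, which contains $2\Z^s$, and (1) follows.

For (2), let $c(x)$ be the commensurability class of $B_x$. Since $B$ is commensurated, $c(gx)=g\,c(x)\,g\inv$. By primitivity, $c$ is constant or injective. Suppose it is injective. Then $B$ is infinite; let $M$ be given by Lemma~\ref{lem:comm}. The elements of $[M,M]$ fix every $c(x)$, so they are trivial. Thus $M$ is an abelian minimal normal subgroup, which we write additively.

Since $M\cap B$ has an element of infinite order, minimality shows that $M$ is torsion-free and divisible. The elements of $M$ with a nonzero multiple in $M\cap B$ form a normal subgroup of $G$, hence exhaust $M$. So $M\cong\Q^s$ with $1\leq s<\infty$. But $G$ is finitely generated, so it preserves $\Z[1/k]^s$ for some $k$. This contradicts minimality.
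\end{proof}

\section{Background around groups acting on trees}

From now on (P) is assumed, and all actions are on the left.

\subsection{Trees}

A \textbf{segment} is a finite geodesic with at least one edge. Removing an edge splits a tree into two \textbf{half-trees}, and the sets of ends of half-trees form a basis for the topology of the boundary. An action is \textbf{minimal} if it has no proper nonempty invariant subtree. It is \textbf{of general type} if there are two hyperbolic elements with no common fixed end. We recall the following facts \cite{Ser,HP}.
\begin{enumerate}[label=(T\arabic*)]
\item A finitely generated group without hyperbolic elements fixes a vertex. If a group has hyperbolic elements, the union of their axes is its smallest invariant subtree. A minimal action of a finitely generated group is cocompact.
\item Suppose that a countable group acts minimally and with general type on $Y$. Then $Y$ has no leaves, and $\partial Y$ is a perfect Polish space in which all orbits are dense. Given two disjoint half-trees, some hyperbolic element has its repelling end in the first and its attracting end in the second. In particular every segment lies on an axis. The group contains a non-abelian free subgroup whose non-trivial elements are hyperbolic.
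\item In the situation of (T2), a normal subgroup acts on $Y$ either trivially, or minimally and with general type.
\end{enumerate}

\begin{lemma}\label{lem:thin}
Let $\Lambda\leq\Gamma$ be finitely generated and thin. Let $S$ be its smallest invariant subtree if it has hyperbolic elements, and a fixed vertex otherwise. Then $\partial S$ is closed and nowhere dense in $\partial\T$.
\end{lemma}

\begin{proof}
The boundary of a subtree is closed. Suppose that $\partial H\subseteq\partial S$ for a half-tree $H$, and take disjoint half-trees $H_1,H_2\subseteq H$. Every edge with an endpoint in $H_1$ lies on a line whose two ends are in $\partial H_1\cup\partial H_2$, hence lies in $S$. Since $S\neq\T$, some vertex of $S$ has a neighbor outside $S$. The $\Lambda$-orbit of this vertex avoids $H_1$. Its convex hull is then a proper invariant subtree of $S$, a contradiction.
\end{proof}

\subsection{The tree topology}

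Write $\Gamma_F$ for the pointwise stabilizer of $F\subseteq\T$. The subgroups $\Gamma_F$, with $F$ finite, form a basis of identity neighborhoods of a group topology on $\Gamma$. The terms \emph{open subgroup} and \emph{closed subgroup} always refer to it. The closure of the trivial subgroup is the kernel of the action on $\T$.

\begin{lemma}\label{lem:B}
Every segment with virtually polycyclic stabilizer extends to a segment $\sigma_0$ such that all the orbits of $\Gamma_{\sigma_0}$ on $\T$ are finite.
\end{lemma}

\begin{proof}
Choose an extension $\sigma_0$ for which the Hirsch length $\ell$ of $\Gamma_{\sigma_0}$ is minimal. Let $H$ be the half-tree beyond its last edge. For $v\in H$, the group $\Gamma_{\sigma_0}\cap\Gamma_v$ is the stabilizer of an extension of $\sigma_0$, so it has finite index in $\Gamma_{\sigma_0}$. Given a finite set $F\supseteq\sigma_0$, (T2) provides $g$ with $gF\subseteq H$. Then $g\Gamma_Fg\inv$ contains a finite index subgroup of $\Gamma_{\sigma_0}$. So $\Gamma_F$ has Hirsch length at least $\ell$, and hence has finite index in $\Gamma_{\sigma_0}$.
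\end{proof}

We fix such a segment $\sigma_0$ and put $B=\Gamma_{\sigma_0}$. This subgroup is open and virtually polycyclic. Its open subgroups have finite index, so it is commensurated. Under the assumption of Theorem~\ref{thm:closure}, we take $B$ abelian.

\begin{lemma}\label{lem:qz}
If $\Gamma$ acts faithfully on $\T$, then its quasi-center $N$ is non-trivial.
\end{lemma}

\begin{proof}
The topology is Hausdorff. If $B$ is finite, the topology is discrete and $N=\Gamma$. Otherwise take $M$ from Lemma~\ref{lem:comm}. By (T3) and (T2) it is not abelian. The centralizer in $B$ of an element of $[M,M]$ is closed and has finite index, so it is open. Thus $1\neq[M,M]\leq N$.
\end{proof}

\subsection{Germs and the pieces \texorpdfstring{$\K_\ph$}{K}}

The germ of $\Lambda$ is also that of $\Lambda\cap B$. So there are countably many germs, and each is represented by a subgroup of $B$, which is thin. For every open subgroup $U$, the inclusion $\overline\Lambda\subseteq U\Lambda$ gives
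\begin{equation}\label{eq:closure}
\overline\Lambda=(\overline\Lambda\cap U)\,\Lambda,\qquad\text{and moreover}\qquad\overline\Lambda\cap U=\overline{\Lambda\cap U}.
\end{equation}
Thus $\Lambda$ is closed if and only if $\Lambda\cap U$ is. Closedness is therefore a property of the germ.

The set $\K$ is closed in $\Sub(\Gamma)$, because containing a given finitely generated subgroup is an open condition. Its elements have infinite index, since finite index subgroups are finitely generated and act minimally. The complement in $\K$ of $\K_\ph$, or of $\Pc_\ph$, is a countable union of closed sets $\{\Lambda\colon\Lambda\cap B=L\}$. Hence $\K_\ph$ and $\Pc_\ph$ are nonempty $G_\delta$ subsets of $\Sub(\Gamma)$, and are Polish.

If $\T$ is locally finite, then $\K=\{\Lambda\colon\Lambda\backslash\T\text{ is infinite}\}$. Indeed, a cocompact subgroup then has a finitely generated cocompact subgroup, and for finitely generated subgroups cocompactness is equivalent to minimality.

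\begin{definition}
A \textbf{window} is a finite union of sets $gBh$, with $g,h\in\Gamma$, that contains $B$.
\end{definition}

Every finite subset of $\Gamma$ lies in a window. Two subgroups with the same intersection with a window have the same germ.

\begin{lemma}\label{lem:approx}
For every $\Lambda\in\K$ and every window $E$, there is a finitely generated thin subgroup $\Lambda_0\leq\Lambda$ with $\Lambda_0\cap E=\Lambda\cap E$.
\end{lemma}

\begin{proof}
Each set $\Lambda\cap gBh$ is empty or a coset of the finitely generated group $\Lambda\cap h\inv Bh$. Take $\Lambda_0=\langle\Lambda\cap E\rangle$.
\end{proof}

\begin{corollary}\label{cor:kernel}
For generic $\Lambda\in\K_\ph$, every element acting trivially on $\Gamma/\Lambda$ acts trivially on $\T$.
\end{corollary}

\begin{proof}
Let $g$ act non-trivially on $\T$. The subgroups containing the normal closure of $g$ form a closed set. By (T3) none of them is thin. By Lemma~\ref{lem:approx}, this set is nowhere dense in $\K_\ph$.
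\end{proof}

\section{Welding along the quasi-center}

In this section we assume that $N$ acts non-trivially on $\T$. By (T3), its action is minimal and of general type.

\subsection{Open subgroups with large centralizers}

\begin{lemma}\label{lem:Y}
Let $U_0$ be an open subgroup and $H$ a half-tree. There are a subgroup $\Phi\leq N$ and a $\Phi$-invariant subtree $Y$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Phi$ acts minimally and with general type on $Y$, and $Y$ has an end in $H$;
\item $U=\Gamma_Y$ is open, contained in $U_0\cap B$, and centralized by $\Phi$;
\item $U=\Gamma_\sigma$ for some segment $\sigma\subseteq Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a finite subtree $F$ that contains $\sigma_0$ and the edge defining $H$, with $\Gamma_F\leq U_0$. Choose a finitely generated $\Phi_0\leq N$ of general type whose smallest invariant subtree $Y$ contains $F$. As $Y$ has no leaves, it has an end in $H$. The group $\Phi_0$ centralizes an open subgroup $W\leq B$. The fixed subtree of $W$ is $\Phi_0$-invariant, so it contains $Y$. Hence $W\leq U=\Gamma_Y\leq U_0\cap B$, and $U$ is open.

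Replacing $W$ by its core in $U$, we assume that it is normal of finite index in $U$. The group $\Phi_0$ normalizes $U$, and a finite index normal subgroup $\Phi_1$ of $\Phi_0$ acts trivially on $U/W$. An automorphism of $U$ that is trivial on $W$ and on $U/W$ has the form $u\mapsto u\,c(u)$ with $c(u)$ central in $W$. Any two such automorphisms commute. So $\Phi=[\Phi_1,\Phi_1]$ centralizes $U$. It is normal in $\Phi_0$ and has hyperbolic elements, so (a) follows from (T3).

For (c), choose a segment $\sigma$ with $\sigma_0\subseteq\sigma\subseteq Y$ that minimizes the finite index $[\Gamma_\sigma:U]$. Then $\Gamma_\sigma$ fixes pointwise the half-tree $Y'$ of $Y$ beyond the last edge of $\sigma$. Take a hyperbolic $h\in\Phi$ whose axis contains $\sigma$, translating toward $Y'$ far enough that $h\sigma\subseteq Y'$. Then $\Gamma_\sigma\leq h\Gamma_\sigma h\inv$. Both groups contain $U$ with the same finite index, so they are equal. Hence $\Gamma_\sigma$ fixes $\bigcup_{j\geq0}h^{-j}Y'=Y$.
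\end{proof}

\subsection{Leaving finitely many thin subgroups}

Let $X$ be a $\Gamma$-set whose point stabilizers $\Gamma_x$ are finitely generated and thin. Choose subtrees $S_x$ for these stabilizers as in Lemma~\ref{lem:thin}, in such a way that $S_{gx}=gS_x$.

\begin{lemma}\label{lem:leave}
Let $Z\subseteq X$ be finite, let $U_0$ be an open subgroup, and let $R>0$. There are an open subgroup $U\leq U_0$, an element $\gamma\in N$ centralizing $U$, and pairwise disjoint half-trees $H^\eps$, for $\eps\in\{-1,0,1\}$, such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\gamma^\eps(\T\smallsetminus H^{-\eps})\subseteq H^\eps$ for $\eps=\pm1$;
\item $d(S_z,H^\eps)>R$ for all $z\in UZ$ and all $\eps$;
\item if $g\in\Gamma$ maps a point of $UZ$ into $UZ$ and $gH^\eps\cap H^\delta\neq\emptyset$, then $\eps=\delta$ and $g\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:thin}, there is a half-tree $H$ such that $\partial H$ misses $\partial S_z$ for all $z\in Z$. Let $\Phi,Y,U,\sigma$ be given by Lemma~\ref{lem:Y}, and fix a vertex $o\in Y$. Note that every $\Phi$-translate of $\sigma$ has pointwise stabilizer $U$.

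\paragraph{Step 1. Three generic ends.}
For each $j$, consider the ends $\xi\in\partial Y$ such that the ray $[o,\xi)$, with its first $j$ edges removed, contains a $\Phi$-translate of $\sigma$. They form an open set. It is dense, since it contains the $\Phi$-orbit of the attracting end of an element of $\Phi$ whose axis contains $\sigma$. By Baire's theorem, uncountably many ends in $\partial Y\cap\partial H$ have this property for all $j$. As $\Gamma$ is countable, we can choose three of them, $\xi^{-1},\xi^0,\xi^1$, that lie in distinct $\Gamma$-orbits and are fixed by no hyperbolic element of $\Gamma$.

An element fixing $\xi^\eps$ is elliptic. So it fixes pointwise a ray to $\xi^\eps$, and hence a $\Phi$-translate of $\sigma$. Therefore
\begin{equation}\label{eq:ends}
g\xi^\eps=\xi^\delta\implies\eps=\delta\text{ and }g\in U.
\end{equation}

\paragraph{Step 2. Shrinking the half-trees.}
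Let $H^\eps_j$ be the half-tree beyond the $j$-th edge of $[o,\xi^\eps)$. It is $U$-invariant. For large $j$ these three half-trees are disjoint, and $d(S_z,H_j^\eps)$ tends to infinity for each $z\in Z$.

\begin{claim}
Fix $z,z'\in Z$ and $\eps,\delta$. For large $j$, every $g$ with $gz=z'$ and $gH_j^\eps\cap H_j^\delta\neq\emptyset$ satisfies $g\xi^\eps=\xi^\delta$.
\end{claim}

\begin{proof}[Proof of the claim]
The sets $E_j$ of such elements $g$ decrease with $j$, and we may assume that none is empty. Let $c$ be the ray from $S_z$ to $\xi^\eps$ that meets $S_z$ only at its origin. Define $c'$ in the same way from $S_{z'}$ and $\xi^\delta$. If $g\in E_j$, pick $v\in H^\eps_j$ with $gv\in H^\delta_j$. Then $g$ maps the geodesic from $S_z$ to $v$ onto the geodesic from $S_{z'}$ to $gv$. So there are integers $\ell_j\to\infty$ such that, for large $j$, every $g\in E_j$ satisfies $gc(i)=c'(i)$ for $0\leq i\leq\ell_j$.

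Take $j$ so large that for all $j'\geq j$ the segment $c[0,\ell_{j'}]$ contains one fixed $\Phi$-translate of $\sigma$. Let $g\in E_j$, and let $g'\in E_{j'}$ with $j'\geq j$. Then $g\inv g'$ fixes this translate, so it lies in $U$ and fixes $\xi^\eps$. It also fixes $c(0)$, hence all of $c$. Thus $gc(i)=g'c(i)=c'(i)$ for $i\leq\ell_{j'}$. Letting $j'$ tend to infinity gives $gc=c'$.
\end{proof}

\paragraph{Step 3. Conclusion.}
Put $H^\eps=H_j^\eps$ for $j$ large. By the claim and \eqref{eq:ends}, conditions (2) and (3) hold with $Z$ in place of $UZ$. They extend to $UZ$ because the half-trees are $U$-invariant. By (T2), some hyperbolic element of $\Phi$ has its repelling end in $H^{-1}$ and its attracting end in $H^1$. A large power $\gamma$ of it satisfies (1).
\end{proof}

\subsection{The welding}

\begin{proposition}\label{prop:weld}
Let $X$ be a $\Gamma$-set with finitely generated thin stabilizers. Let $(x_i)$ and $(y_i)$ be locally isomorphic tuples in a finite set $Z\subseteq X$, and let $E$ be a window. There are a $\Gamma$-equivariant map $\pi\colon X\to X'$ and an element $\gamma\in N$ such that:
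\begin{itemize}
\item $\gamma\pi(x_i)=\pi(y_i)$ for all $i$;
\item for all $z\in Z$, the group $\Gamma_{\pi(z)}$ is thin and $\Gamma_{\pi(z)}\cap E=\Gamma_z\cap E$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $U_0$ be an open subgroup for which the tuples are $U_0$-isomorphic. Since $B$ has finite orbits on $\T$, there is $R>0$ such that $d(gS_z,S_z)\leq R$ for all $g\in E$ and $z\in Z$. Apply Lemma~\ref{lem:leave}. The assignment $x_i\mapsto y_i$ extends to a $U$-equivariant bijection $\theta\colon\bigcup_iUx_i\to\bigcup_iUy_i$.

\paragraph{Step 1. The quotient.}
A \emph{path} in $X$ is a finite sequence of consecutive steps of two kinds. An ordinary step goes from a point $w$ to $gw$ and has label $g\in\Gamma$. A \emph{jump} goes from a point $p$ in the domain of $\theta^\eps$ to $\theta^\eps(p)$ and has label $\gamma^\eps$, where $\eps=\pm1$. The \emph{value} of a path is the product of its labels, from right to left.

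Declare two points equivalent if a path of value $1$ joins them. This is a $\Gamma$-invariant equivalence relation; let $\pi\colon X\to X'$ be the quotient map. We have $g\pi(w)=\pi(w')$ if and only if some path from $w$ to $w'$ has value $g$. In particular $\gamma\pi(x_i)=\pi(y_i)$.

\paragraph{Step 2. Ping-pong.}
Let $z\in Z$ and $g\in\Gamma_{\pi(z)}\smallsetminus\Gamma_z$. Choose a closed path at $z$ with value $g$ and with the least possible number $\ell\geq1$ of jumps. Say that its $j$-th jump goes from $p_j$ to $q_j=\theta^{\eps_j}(p_j)$. Then
\[
g=g_\ell\gamma^{\eps_\ell}g_{\ell-1}\cdots g_1\gamma^{\eps_1}g_0,
\]
where $g_0z=p_1$, $g_jq_j=p_{j+1}$ for $1\leq j<\ell$, and $g_\ell q_\ell=z$. All the points $p_j$ and $q_j$ lie in $UZ$.

Suppose that $\eps_{j+1}=-\eps_j$ and $g_j\in U$ for some $1\leq j<\ell$. Then $q_{j+1}=g_jp_j$ and $\gamma^{\eps_{j+1}}g_j\gamma^{\eps_j}=g_j$, so two jumps could be removed. Hence this never happens, and Lemma~\ref{lem:leave}(3) gives
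\[
g_jH^{\eps_j}\cap H^{-\eps_{j+1}}=\emptyset\qquad(1\leq j<\ell).
\]
Also $g_0S_z=S_{p_1}$ misses $H^{-\eps_1}$. Applying Lemma~\ref{lem:leave}(1) repeatedly, we obtain
\begin{equation}\label{eq:pp}
gS_z\subseteq g_\ell H^{\eps_\ell}.
\end{equation}

\paragraph{Step 3. Conclusion.}
Since $S_z=g_\ell S_{q_\ell}$, the inclusion \eqref{eq:pp} gives
\[
d(gS_z,S_z)\geq d(H^{\eps_\ell},S_{q_\ell})>R.
\]
So $g\notin E$, which proves that $\Gamma_{\pi(z)}\cap E=\Gamma_z\cap E$. Moreover $g_\ell H^{\eps_\ell}$ misses $H^0$ by Lemma~\ref{lem:leave}(3), and $S_z$ also misses $H^0$. The convex hull of $\Gamma_{\pi(z)}S_z$ is thus an invariant subtree that avoids $H^0$. Hence $\Gamma_{\pi(z)}$ is thin.
\end{proof}

\section{Homogeneity and high topological transitivity results}

An action on a space $\Omega$ is \textbf{topologically transitive} if every nonempty open set has a translate meeting any other given one. It is \textbf{highly topologically transitive} if the diagonal action on $\Omega^k$ is topologically transitive for every $k$.

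\begin{proof}[Proof of Theorem~\ref{thm:homog}]
(1) Fix a finite set $F\supseteq\sigma_0$, put $U=\Gamma_F$, and fix $g_1,\dots,g_k,h_1,\dots,h_k\in\Gamma$. Let $\mathcal O$ be the set of subgroups $\Lambda$ such that the tuples $(g_i\Lambda)$ and $(h_i\Lambda)$ are either not $U$-isomorphic or in the same $N$-orbit. The first alternative says that, for some $u\in U$ and some $i,j$, exactly one of $g_i\inv ug_j$ and $h_i\inv uh_j$ lies in $\Lambda$. The second says that, for some $\gamma\in N$, all the $h_i\inv\gamma g_i$ lie in $\Lambda$. So $\mathcal O$ is open. There are countably many such sets, and by Baire's theorem it suffices to prove that each of them is dense in $\K_\ph$.

Let $\Lambda\in\K_\ph\smallsetminus\mathcal O$. Let $E$ be any window containing all the sets $g_i\inv Bg_j$ and $h_i\inv Bh_j$, and take $\Lambda_0$ from Lemma~\ref{lem:approx}. The tuples $(g_i\Lambda_0)$ and $(h_i\Lambda_0)$ are still $U$-isomorphic. Apply Proposition~\ref{prop:weld} to $X=\Gamma/\Lambda_0$, with $Z$ containing these tuples and the base point $z$. The subgroup $\Gamma_{\pi(z)}$ lies in $\K_\ph\cap\mathcal O$ and agrees with $\Lambda$ on $E$. Since $E$ is arbitrarily large, $\Lambda$ is in the closure of $\K_\ph\cap\mathcal O$.

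(2) The group $N$ fixes every germ. We first show that its action on $\K_\ph$ is highly topologically transitive. Let $\Omega_1,\dots,\Omega_{2k}$ be nonempty open subsets of $\K_\ph$. By Lemma~\ref{lem:approx}, there are finitely generated thin subgroups $\Lambda_i\in\Omega_i$. Choose a window $E$ such that every element of $\K$ agreeing with $\Lambda_i$ on $E$ lies in $\Omega_i$.

Let $X=\bigsqcup_i\Gamma/\Lambda_i$, with base points $z_i$. These points lie in distinct orbits and their stabilizers have the same germ. So $(z_1,\dots,z_k)$ and $(z_{k+1},\dots,z_{2k})$ are locally isomorphic. Proposition~\ref{prop:weld} gives subgroups $\Lambda_i'=\Gamma_{\pi(z_i)}\in\Omega_i$ and $\gamma\in N$ such that $\gamma\Lambda'_i\gamma\inv=\Lambda'_{k+i}$ for all $i\leq k$.

This settles the case where $\ph$ is invariant. It also proves that $\Pc_\ph$ is always topologically transitive, since each of its nonempty open subsets has a translate meeting $\K_\ph$.

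Finally, suppose that $\ph$ is not invariant. By Baire's theorem, $\Lambda\mapsto\Lambda\cap B$ is constant on some nonempty open set $\Omega\subseteq\Pc_\ph$. Thus $\Omega\subseteq\K_\psi$ for some $\psi\in\Gamma\ph$. Choose $g$ with $g\psi\neq\psi$. No translate of $\Omega\times\Omega$ meets $\Omega\times g\Omega$.
\end{proof}

\section{High transitivity results}

In Theorem~\ref{thm:main}, (1) implies (2), because $\K_\ph$ is nonempty and highly transitive actions are primitive. We prove that (2) implies (3) in Section~\ref{sec:obs}, and that (3) implies (1) in Section~\ref{sec:gen}.

\subsection{Obstructions coming from the germ}\label{sec:obs}

\begin{proposition}\label{prop:obs}
The germ of a maximal subgroup $\Lambda$ of infinite index is closed and invariant.
\end{proposition}

\begin{proof}
Let $X=\Gamma/\Lambda$, and let $G$ be the image of $\Gamma$ in $\Sym(X)$. Proposition~\ref{prop:prim}(2), applied to the image of $B$, shows that the stabilizers $B_x$ are pairwise commensurable.

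Suppose that $\Lambda$ is not closed. By maximality it is dense, so every open subgroup is transitive on $X$. Put $L=\Lambda\cap B$. We first find a finite index subgroup of $L$ that is normal in $B$, by an argument which is a special case of \cite{CKRW}. Let $\Sigma$ be a finite symmetric generating set of $B$. By \eqref{eq:malcev}, there is a finite index normal subgroup $B_1$ of $B$ such that $L_0=B_1\cap L$ lies in $s\inv Ls$ for all $s\in\Sigma$. Then $sL_0s\inv\leq L_0$ for all $s\in\Sigma$, so $L_0$ is normal in $B$. In particular it acts trivially on $X=B/L$.

For every open $U\leq B$ we have $B=UL$. So the image of $U$ in $G$ has index at most $[L:L_0]$ in the image of $B$. Consequently, among the images of the open subgroups of $\Gamma$ there is a smallest one. It is normal in $G$, transitive and virtually polycyclic, which contradicts Proposition~\ref{prop:prim}(1). Hence $\Lambda$ is closed.

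For $x,y\in X$, the subgroup $B_x\cap B_y$ is now closed and of finite index in both $B_x$ and $B_y$. It is therefore relatively open in both. So $\Gamma_x$ and $\Gamma_y$ have the same germ, which means that the germ of $\Lambda$ is invariant.
\end{proof}

\subsection{Density of highly transitive actions}\label{sec:gen}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $\ph$ be closed and invariant. The kernel $C$ of the action on $\T$ lies in every closed subgroup, hence in every subgroup with germ $\ph$. So $\Lambda\mapsto\Lambda/C$ identifies $\K_\ph$ with the piece of a closed invariant germ of $\Gamma/C$. We may thus assume that the action is faithful. By Lemma~\ref{lem:qz}, Theorem~\ref{thm:homog} applies.

Let $\Lambda\in\K_\ph$, and let $x_1,\dots,x_k$ be distinct points of $\Gamma/\Lambda$. Since $\ph$ is invariant, $\Gamma_{x_i}\cap U=\Lambda\cap U$ for all small enough open subgroups $U$. Since $\ph$ is closed, for $i\neq j$ the set $\{g\colon gx_j=x_i\}$ is closed. It does not contain $1$, so it misses all small enough $U$. It follows that any two $k$-tuples of distinct points are locally isomorphic. By Theorem~\ref{thm:homog}(1), the $G_\delta$ set $\HT(\Gamma)\cap\K_\ph$ is dense in $\K_\ph$.
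\end{proof}

By Corollary~\ref{cor:kernel}, the generic action in such a piece has kernel exactly $C$.

The authors of \cite{GLMS} ask for which groups $\HT(\Gamma)$ is dense among the subgroups of infinite index. Under (P), the proof of the next corollary shows that this forces some segment stabilizer to be trivial.

\begin{corollary}
The set $\HT(\Gamma)\cap\K$ is dense in $\K$ if and only if some segment has trivial pointwise stabilizer.
\end{corollary}

\begin{proof}
If there is such a segment, then $\Gamma$ is discrete. There is a single germ, and it is closed and invariant.

If there is none, it suffices to find a non-closed subgroup $L$ of finite index in $B$. Indeed $\{\Lambda\colon\Lambda\cap B=L\}$ is then an open neighborhood of $L\in\K$ in $\Sub(\Gamma)$, and it misses $\HT(\Gamma)$ by Proposition~\ref{prop:obs}.

Suppose that $B$ is finite. If the trivial subgroup were closed, it would be open, and Lemma~\ref{lem:Y} with $U_0=1$ would give a segment with trivial stabilizer. So we can take $L=1$.

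Suppose that $B$ is infinite. Join $gB$ to $gsB$, for $g\in\Gamma$ and $s$ in a finite generating set. This makes $\Gamma/B$ a connected graph of finite degree $k$. Since $\T$ is the convex hull of the translates of $\sigma_0$, every open subgroup of $B$ contains the pointwise stabilizer of a ball in this graph. Its index in $B$ thus has no prime factor larger than $k$. Take $L$ of finite index divisible by a larger prime. It is not open, hence not closed.
\end{proof}

\subsection{The generic action for the other germs}

Assume that $B$ is abelian. For open subgroups $U'\leq U\leq B$, Equation~\eqref{eq:closure} shows that the natural map
\[
(\overline\Lambda\cap U')/(\Lambda\cap U')\longrightarrow(\overline\Lambda\cap U)/(\Lambda\cap U)
\]
is an isomorphism. So $D_\ph$ depends only on $\ph$, and conjugation by $g$ induces isomorphisms $D_\psi\to D_{g\psi}$. This defines $\rho\colon\Gamma\to\Aut(\D)$, where $\Aut(\D)$ is the closed subgroup of $\Sym(\D)$ that permutes the groups $D_\psi$ by isomorphisms. Note that $B\leq N\leq\ker\rho$.

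\begin{proof}[Proof of Theorem~\ref{thm:closure}]
Let $\Lambda$ have germ $\ph$, and let $X=\Gamma/\Lambda$.

\paragraph{Step 1. An invariant structure.}
Let $X_\psi$ be the set of points whose stabilizer has germ $\psi$. For $x\in X_\psi$ and $\delta\in D_\psi$, put $\delta\cdot x=ux$, where $u\in\overline{\Gamma_x}\cap B$ represents $\delta$. As $B$ is abelian, $B_{ux}=B_x$, so this defines a free action of $D_\psi$ on $X_\psi$. By \eqref{eq:closure}, the orbit of $x$ is $\overline{\Gamma_x}\,x=\bigcap_UUx$, where $U$ runs over the open subgroups. By construction,
\begin{equation}\label{eq:semi}
g(\delta\cdot x)=\rho(g)(\delta)\cdot gx\qquad(g\in\Gamma).
\end{equation}
Let $W$ be the group of permutations of $X$ that preserve each $X_\psi$ and commute with the action of $D_\psi$. It contains the image of $N$.

We check that every finite tuple $(x_i)$ is locally isomorphic to $(wx_i)$ for $w\in W$. Choose an open $U\leq B$ such that $U_{x_i}=U_{wx_i}$ for all $i$. Shrink it so that two entries of the same tuple lie in one $U$-orbit only if they lie in one $D_\psi$-orbit. If $x_i=\delta\cdot x_j$, then $wx_i=\delta\cdot wx_j$. In that case the sets $\{u\in U\colon ux_j=x_i\}$ and $\{u\in U\colon uwx_j=wx_i\}$ both equal the coset of $U_{x_j}$ that represents $\delta$. For the other pairs $(i,j)$, both sets are empty.

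\paragraph{Step 2. The case where $N$ acts non-trivially on $\T$.}
Take $\Lambda\in\K_\ph$ satisfying Theorem~\ref{thm:homog}(1) and Corollary~\ref{cor:kernel}. By Step~1, the image of $N$ is dense in $W$.

The number $\ell$ of $D_\psi$-orbits in $X_\psi$ does not depend on $\psi\in\Gamma\ph$. If it were finite, the $\ell!$-th powers in $W$ would commute with one another. By (T2), a hyperbolic element of $N$ would then act trivially on $X$, contrary to our choice of $\Lambda$. So $\ell$ is infinite. Choosing a point in each orbit identifies $X$ with $\D\times\N$, and $W$ with $\prod_\psi D_\psi\wr\Sym(\N)$.

The group $W\rtimes\Aut(\D)$ is closed in $\Sym(\D\times\N)$ and carries the product topology. By \eqref{eq:semi} it contains the image of $\Gamma$, which projects onto $\rho(\Gamma)$. The closure of this image contains $W$, so it equals $W\rtimes\overline{\rho(\Gamma)}$.

\paragraph{Step 3. The case where $N$ acts trivially on $\T$.}
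Now $B$ is the kernel of the action on $\T$, and it is the smallest open subgroup. The germ $\ph$ amounts to the subgroup $L=\Lambda\cap B$, and $\D$ is the union of the quotients of $B$ by the conjugates of $L$. Let $L_0$ be the intersection of these conjugates. Then $\ker\rho$ is the centralizer of $B/L_0$ in $\Gamma$. Passing to $\Gamma/L_0$ changes neither $\K_\ph$, nor $\D$, nor the permutation groups under study. The quasi-center of $\Gamma/L_0$ is $\ker\rho/L_0$. So if $\ker\rho$ acts non-trivially on $\T$, Step~2 applies to $\Gamma/L_0$.

Otherwise $\ker\rho=B$. The quotients of $B$ by finite intersections of conjugates of $L$ embed in powers of $B/L$. Their torsion subgroups thus have bounded exponent, hence bounded order. It follows that $L_0$ is one of these finite intersections, say $L_0=B_{x_1}\cap\dots\cap B_{x_k}$. Let $b_1,\dots,b_s$ generate $B$, and let $g$ fix all the points $x_i$ and $b_jx_i$. Then $gb_jg\inv\in b_jL_0$ for all $j$, so $g\in\ker\rho=B$. Hence $g\in L_0$, and $g$ acts trivially on $X$. The image of $\Gamma$ is therefore discrete.
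\end{proof}

\subsection{Generalized Baumslag-Solitar groups}\label{sec:gbs}

Let $\Gamma$ be a non-amenable GBS group of rank $d$. After passing to the smallest invariant subtree, (P) holds and $\T$ is locally finite. The vertex stabilizers are open and abelian, so they lie in $N$. If $N$ acts trivially on $\T$, they all equal $N$, and $\Gamma=\Z^d\rtimes F$ with $F$ a free group acting faithfully on $\Z^d$.

Put $A=B\otimes\Q$. For a vertex or an edge $c$, embed $\Gamma_c$ in $A$ by $g\mapsto g^k\otimes\frac1k$, where $g^k\in B$. The image is a lattice $M_c$, and $M_{gc}=\Delta(g)M_c$. An element of a vertex stabilizer fixes an adjacent edge $e$ exactly when its image lies in $M_e$. By induction, for every finite subtree $F\supseteq\sigma_0$,
\begin{equation}\label{eq:lattices}
\Gamma_F=\bigcap_{e\text{ edge of }F}M_e\qquad\text{inside }B\subseteq A.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:gbs}]
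Let $L\leq B$ span the subspace $V$. If $L$ is closed, it is relatively open in $V\cap B$, in which it has finite index. So every closed germ is the germ of some $V\cap B$, which is also that of $V\cap\Gamma_v$. Conjugation by $g$ turns this germ into that of $\Delta(g)V\cap B$. Thus it is invariant exactly when $V$ is.

It remains to decide when $L=V\cap B$ is closed, that is, when $\overline L$ spans $V$. For a finitely generated $M\leq A$, write $M_p=M\otimes\Z_p$. Put $C_p=\bigcap_e(M_e)_p$, where $e$ runs over all the edges of $\T$. An element of $A$ lies in a lattice if and only if it lies in all its $p$-adic completions. So \eqref{eq:lattices} and compactness give
\[
\overline L=\bigcap_F(L+\Gamma_F)=\{a\in B\colon a\in L_p+C_p\text{ for all }p\}.
\]
The group $C_p$ is compact and $\Delta(\Gamma)$-invariant, so it lies in $A_p^{\bd}$. There are finitely many orbits of edges, so every vector of $A_p^{\bd}$ has a nonzero multiple in $C_p$. Moreover $C_p=B_p$ for all but finitely many $p$, because $\Gamma$ is finitely generated. Hence $\overline L$ spans $A\cap\bigcap_p(V_p+A_p^{\bd})$, and the result follows.
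\end{proof}

We now specialize to $\BS(m,n)$, writing $|k|_p$ for the $p$-adic valuation. Identify $b$ with $1\in\Q=A$. Then $\Delta(t)=n/m$, and the edge lattices are the $(n/m)^jm\Z$ for $j\in\Z$. Call $p$ \emph{balanced} if $|m|_p=|n|_p$. By \eqref{eq:lattices}, $\Gamma_F=\langle b^{k_F}\rangle$ for large $F$, where $|k_F|_p=|m|_p$ for balanced $p$, and $|k_F|_p\to\infty$ as $F$ grows for the finitely many other primes.

For $k\geq1$ we have $\langle b^k\rangle\cap\Gamma_F=\langle b^{\operatorname{lcm}(k,k_F)}\rangle$. So the germ of $\langle b^k\rangle$ records exactly the numbers $\max(|k|_p,|m|_p)$ for balanced $p$. This is the same information as the phenotype of \cite{CGLMS}, namely the product $q$ of the $p^{|k|_p}$ over the balanced $p$ with $|k|_p>|m|_p$. The trivial germ corresponds to $q=\infty$. All the germs are invariant, since $n/m$ is a unit at the balanced primes.

The closure of $\langle b^k\rangle$ is $\langle b^{\gcd(k,k_F)}\rangle$ for large $F$. So its defect group is cyclic of order $r=q/\gcd(q,m)$, which equals $1$ only if $q=1$. The closure of the trivial subgroup is trivial if $|m|\neq|n|$, and is $\langle b^m\rangle$ otherwise. In all cases $\rho(b)$ is trivial and $\rho(t)$ is multiplication by $n/m$. This proves the table in the introduction, and shows that Theorem~\ref{thm:main} contains \cite[Theorem~A]{GLMS}.

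\begin{example}\label{ex:gbs}
Let $\Gamma=\langle\Z^d,t\mid tv^2t\inv=v^3\text{ for }v\in\Z^d\rangle$. Then $\Delta(t)$ is a homothety and $A_2^{\bd}=0$. So every subspace of $\Q^d$ gives a piece in which high transitivity is generic.

Let now $\Gamma=\BS(2,3)\times\langle z\rangle$, where $z$ has infinite order. Then $\Delta(t)=\mathrm{diag}(3/2,1)$. Only two subspaces qualify, namely $\Q z$ and $A$. The germ $\ph$ of $\langle bz\rangle$ is not invariant, so $\Pc_\ph$ is topologically transitive but not highly so.
\end{example}

\subsection{Limits of the assumption on stabilizers}\label{sec:sharp}

The three conditions of Theorem~\ref{thm:main} make sense for any action on a tree. In general they are not equivalent.

\begin{example}
The group $\Gamma=\SL_2(\Z[1/p])$ is finitely generated. Its action on the Bruhat-Tits tree is minimal and of general type, with finitely generated virtually free stabilizers. Let $\ph$ be the germ of $\Gamma$ itself. It is closed and invariant, and its representatives are the open subgroups.

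Every open subgroup of $\Gamma$ is the intersection of $\Gamma$ with an open subgroup of $\SL_2(\Q_p)$. Proper open subgroups of $\SL_2(\Q_p)$ are compact, by a theorem of Tits \cite{Pra}. So every proper open subgroup $\Lambda$ of $\Gamma$ fixes a vertex and is commensurated. In particular its orbits on $\Gamma/\Lambda$ are finite, and the action is not $2$-transitive. On the other hand, $\SL_2(\Z)$ fixes a single vertex and is its full stabilizer, so it is maximal. Thus (2) and (3) hold, and (1) fails.
\end{example}

\begin{example}
Let the free group $\mathbb F_2$ map onto $\Sym_f(\Z)\rtimes\Z$, where $\Sym_f(\Z)$ is the group of finitely supported permutations. It then acts on the group $M$ of vectors of even weight in $\bigoplus_\Z\Z/2\Z$. This module is simple, since suitable transpositions produce all the vectors of weight two from any nonzero vector.

The finitely generated group $\Gamma=M\rtimes\mathbb F_2$ acts on the Cayley tree of $\mathbb F_2$ with all stabilizers equal to $M$. The subgroup $\mathbb F_2$ is maximal of infinite index and has trivial germ. This germ is not closed, since the closure of the trivial subgroup is $M$. Thus (2) holds and (3) fails.
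\end{example}

\end{document}
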